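# Keys of arbitrary words and a flagged RSK correspondence in types B, C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos showed that the Demazure atom of a symplectic tableau is read from the first columns of its frank words. We remove the frankness hypothesis. In every symmetrizable Kac–Moody type, we compute the key of each prefix of an arbitrary word and determine exactly when the frank-word rule holds. We then construct a flagged RSK correspondence in types B, C and D whose image is described by an inequality between right keys. It realizes every symplectic Demazure crystal by flagged arrays. It also proves the Fu–Lascoux nonsymmetric Cauchy identities of types B, C and D bijectively, and extends them to all isotropic Ferrers shapes.

## 1. Introduction

### 1.1 Notation

Let $B(\lambda)$ be the crystal with highest weight element $u_\lambda$. We use Kashiwara's tensor convention and identify a word $a_1\cdots a_L$ with $a_1\otimes\cdots\otimes a_L$.

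Let $b$ lie in a tensor product of highest weight crystals. Its *shape* $\operatorname{sh}b$ is the highest weight of its component, and $[b]$ is the corresponding element of $B(\operatorname{sh}b)$. For words of classical type, $[b]$ is the insertion tableau [Le].

For $\xi=w\lambda$, let $B_\xi=B_w(\lambda)$ be the Demazure crystal. The *(right) key* $K(b)$ is the least $\xi$ in Bruhat order with $[b]\in B_\xi$. The fibres of $K$ on $B(\lambda)$ are the *Demazure atoms* $\hat B_\xi$.

We write $\lfloor\xi\rfloor$ for the shortest $w\in W$ with $w\lambda=\xi$, and $\lceil\xi\rceil$ for the longest when $W$ is finite. We write $g^J$ for the shortest element of $gW_J$. If $\langle\operatorname{sh}b,\alpha_k^\vee\rangle>0$, put $K_k(b)=\lfloor K(b)\rfloor\omega_k$. In type C this is the weight of the column of height $k$ in the key tableau.

### 1.2 Previous results

Lascoux and Schützenberger [LS] described the atoms of type A by frank words. Santos's main theorem [S1] is the type C version. It says that if a frank word $u$ begins with a column factor $C$ of height $k$, then $K_k(u)$ is the weight of the right column $rC$.

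Jacon and Lecouvey [JL] extended this reduction to all symmetrizable Kac–Moody types. They keep the frankness hypothesis, in the form $\operatorname{sh}(b\otimes c)=\operatorname{sh}b+\operatorname{sh}c$. Other methods for keys in types B and C appear in [S2, BS, AGHT].

In type A, keys also describe the image of flagged matrices under RSK. This was shown for staircases and related shapes in [La, AE, CK, AGL], and for all Ferrers and skew Ferrers shapes by Pena [P]. The Cauchy identity for Ferrers shapes is due to Feigin, Khoroshkin and Makedonskyi [FKM].

In types B, C and D, Fu and Lascoux [FL] proved a nonsymmetric Cauchy identity for one shape in each type, using divided differences. To my knowledge, no key-compatible RSK correspondence for these kernels was known.

### 1.3 Keys without frankness

Let $\mathfrak g$ be symmetrizable Kac–Moody or reductive. Let $b,c$ lie in tensor products of highest weight crystals, and put $\lambda=\operatorname{sh}b$. Let $b^\circ\otimes c^\circ$ be the highest element of the component of $b\otimes c$.

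Realize $c^\circ$ as a concatenation of Lakshmibai–Seshadri (LS) paths, and put $\eta(t)=\lambda+c^\circ(t)$ for $0\le t\le1$. Let $J_0,\dots,J_N$ be the successive values of
$$J(t)=\{i:\langle\eta(t),\alpha_i^\vee\rangle=0\}.$$

**Theorem A.**

(a) With $g=\lfloor K(b\otimes c)\rfloor$,
$$K(b)=\big(\cdots\big((g^{J_N})^{J_{N-1}}\big)\cdots\big)^{J_0}\,\lambda .$$
In particular, if $c^\circ$ is a straight path, then
$$K(b)=\lfloor K(b\otimes c)\rfloor\,\operatorname{sh}b. \tag{1}$$

(b) Let $k\notin J_0\cup J_N$. Then $K_k(b)\le K_k(b\otimes c)$. Equality holds throughout the component if and only if $k$ lies in no $J_p$.

(c) Suppose $W$ is finite and $c$ is a lowest weight element with $\varepsilon_i(c)\ge\varphi_i(b)$ for all $i$. Then (a) holds with $g=w_0$. So the atom of $b$ is determined by $J_0,\dots,J_N$ alone.

In type C, $\eta$ follows the oscillating tableau of the word. Let $u$ be any word that begins with an admissible column $C$ of height $k$, and suppose $[u]$ has a column of height $k$. We use the one-column identity $K(C)=\operatorname{wt}(rC)$ [S1, JL]. Part (b) then reads:

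> The column of height $k$ in the right key of $[u]$ is at least $rC$. It equals $rC$ for all words with the oscillating tableau of $u$ if and only if every shape of that tableau, from step $k$ on, has a column of height $k$.

For a frank word, $c^\circ$ is a dominant path, so every $J_p\subseteq J_0$. This recovers the rules of [S1] and [JL].

Part (a) is an explicit form of the known fact that $B_w(\lambda)\otimes B(\mu)$ is a union of Demazure crystals [LLM, Jo, Ko, Se]. The idea of following the walls met by a dominant path comes from [LLM]. Part (c) is comparable to Fujita's description of opposite Demazure crystals by faces of string polytopes [Fu]. The main new results are the sharp criterion (b) and Theorem B below.

### 1.4 The flagged correspondence

Let $G$ have type $B_n$, $C_n$ or $D_n$. Put
$$\mathcal A=\{1<\dots<n<\bar n<\dots<\bar1\},\qquad \operatorname{wt}k=\mathbf e_k=-\operatorname{wt}\bar k,\qquad \bar{\bar k}=k.$$
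Type B has an extra letter $0\notin\mathcal A$, of weight zero, between $n$ and $\bar n$.

A *row* is a weakly decreasing word. It contains $0$ at most once, and in type D it does not contain both $n$ and $\bar n$. The rows of length $k$ form the crystal $B(k\mathbf e_1)$ [KN].

A *flag* is a sequence $\sigma=(\sigma_1\ge\dots\ge\sigma_m)$ in $\mathcal A$. Let $\mathcal M_\sigma$ be the set of *arrays* $(M_1,\dots,M_m)$, where $M_i$ is a row with letters $\le\sigma_i$. In type C these are the $\mathbb N$-matrices supported on a Ferrers shape.

We adapt the parking procedure of [P]; see also [FKM]. For $S\subseteq[m]$, the cars $i\in S$ arrive one at a time. Car $i$ takes the largest free letter of $\mathcal A$ that is $\le\sigma_i$, and leaves if there is none. The occupied set $\operatorname{park}(S)$ does not depend on the order of arrival (§5).

Call $\sigma$ *isotropic* if $\operatorname{park}([m])$ contains no pair $\{k,\bar k\}$ and, in type D, contains neither $n$ nor $\bar n$. Say that $v\in\mathbb N^m$ *parks* if no car leaves when $S=\operatorname{supp}v$. For such $v$ put
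$$\sigma(v)=\sum_{d\ge1}\operatorname{wt}\operatorname{park}\{i:v_i\ge d\}.$$
If $\sigma$ is strictly decreasing, then $\sigma(v)=\sum_i v_i\operatorname{wt}\sigma_i$. Finally, put
$$\Delta_\sigma=\{(i,j):i<j,\ \sigma_j>\bar\sigma_i\},$$
and let $\hat B^A_v$ be the Demazure atom of $GL_m$, a set of semistandard tableaux.

**Theorem B.** For every isotropic flag $\sigma$, the algorithm of §6 is a bijection
$$\mathcal M_\sigma\longrightarrow\Big(\bigsqcup_{v\text{ parks}}B_{\sigma(v)}\times\hat B^A_v\Big)\times\mathbb N^{\Delta_\sigma},\qquad M\mapsto(P,Q,Z).$$
It satisfies
$$\sum_i\operatorname{wt}M_i=\operatorname{wt}P,\qquad (|M_1|,\dots,|M_m|)=\operatorname{wt}Q+\sum_{(i,j)\in\Delta_\sigma}Z_{ij}(\mathbf e_i+\mathbf e_j).$$

Thus the pairs $(P,Q)$ that occur are exactly those with $K(P)\le\sigma(K(Q))$.

**Corollary C.** Let $\xi\in\mathbb Z^n$, with $\xi_n=0$ in type D. Let $\sigma$ list, in decreasing order, the letters $k$ with $\xi_k>0$ and $\bar k$ with $\xi_k<0$. Define $v$ by $\xi=\sum v_i\operatorname{wt}\sigma_i$, and let $Q_v$ be the type A key tableau of weight $v$. Then $M\mapsto P$ is a bijection
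$$\{M\in\mathcal M_\sigma: Q=Q_v,\ Z=0\}\longrightarrow B_\xi .$$

In type C this covers every Demazure crystal. Let $\kappa_\xi$ and $\hat\kappa^A_v$ be the characters of $B_\xi$ and $\hat B_v^A$.

**Corollary D.** For every isotropic flag,
$$\frac{\prod_{(i,j)\in\Delta_\sigma}(1-x_ix_j)\ \prod_{i:\,\sigma_i\text{ barred}}\theta(x_i)}{\prod_{i=1}^m\prod_{a\in\mathcal A,\ a\le\sigma_i}(1-x_i\,y^{\operatorname{wt}a})}=\sum_{v\text{ parks}}\hat\kappa^A_v(x)\,\kappa_{\sigma(v)}(y),$$
where $\theta(x)=1+x,\ 1,\ 1-x^2$ in types B, C, D respectively.

Three special cases were known.

- The flag $\sigma_i=\bar i$, with $m=n$ in types B and C and $m=n-1$ in type D, gives the three identities of [FL].
- The flag $(\bar1,\dots,\bar1)$ gives Littlewood's symmetric identities.
- Unbarred flags give the type A Ferrers identities of [FKM, P].

Theorem A holds for all highest weights. Theorem B does not cover spin weights, or weights with $\xi_n\ne0$ in type D.

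## 2. Standard facts

Write $F_iX=\{f_i^kb:b\in X,\ k\ge0\}\setminus\{0\}$. Let $F_JX$ be the closure of $X$ under all $f_j$ with $j\in J$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, put $F_w=F_{i_1}\cdots F_{i_l}$ and $e_w^{\max}=e_{i_l}^{\max}\cdots e_{i_1}^{\max}$. Let $*$ denote the Demazure product.

**(F1)** [Ka, Li1] The set $B_w(\lambda)=F_w\{u_\lambda\}$ is stable under all $e_i$, and $F_iB_w(\lambda)=B_{s_i*w}(\lambda)$. Hence
$$b\in B_{w*g}(\lambda)\iff e_w^{\max}b\in B_g(\lambda).$$
The weights of $B_\xi$ lie in $\xi+\sum_i\mathbb N\alpha_i$. It contains the extremal element $u_\xi=f_{i_1}^{\max}\cdots f_{i_l}^{\max}u_\lambda$ of weight $\xi=w\lambda$. Finally, $b\in B_\xi$ if and only if $K(b)\le\xi$.

**(F2)** [Li1, Li2] Concatenation of LS paths realizes the tensor product. For such a path $\pi$, the function $h_i(t)=\langle\pi(t),\alpha_i^\vee\rangle$ has minimum $-\varepsilon_i(\pi)$, an integer. The operator $f_i$ leaves $\pi$ unchanged up to the last time this minimum is attained. If $e_i\pi\neq0$, then $e_i$ leaves $\pi$ unchanged on every initial interval where $h_i\ge0$.

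**(F3)** [LS] For a semistandard tableau $Q$, the vector $K(Q)$ is the weight of its classical right key. It does not depend on the ambient alphabet. Its support consists of letters of $Q$ and contains the largest of them.

## 3. Proof of Theorem A

We may assume $b\in B(\lambda)$. Parametrize $b$ by $[-1,0]$ and $c$ by $[0,1]$. Let $\mathcal C\cong B(\nu)$ be the component of $b\otimes c$. Its highest path $\pi^\circ=u_\lambda\otimes c^\circ$ is dominant.

For $t\in[0,1]$, let $X_t$ be the set of paths in $\mathcal C$ that agree with $\pi^\circ$ on $[-1,t]$. Let $p(t)\in\{0,\dots,N\}$ index the interval of constancy of $J$ that contains $t$. Such an interval may be a point.

**Step 1.** We claim that
$$X_t=F_{J_{p(t)}}\cdots F_{J_N}\{\pi^\circ\}. \tag{2}$$

Let $\pi\in X_t$ and $j\in J(t)$. Then $h_j\ge0$ on $[-1,t]$ and $h_j(t)=0$, so the last minimum of $h_j$ occurs at a time $\ge t$. By (F2), $X_t$ is stable under $f_j$. Also $X_{t'}\subseteq X_t$ for $t'\ge t$. Descending induction on $p(t)$ gives the inclusion $\supseteq$.

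For $\subseteq$, induct on the height of $\nu-\operatorname{wt}\pi$, for all $t$ at once. Let $\pi\in X_t$ with $\pi\ne\pi^\circ$. Let $s\in[t,1)$ be maximal with $\pi\in X_s$.

If $\pi$ were dominant on $[-1,s+\delta]$ for some $\delta>0$, no sequence of raising operators would change it there. Then $\pi\in X_{s+\delta}$, a contradiction. By piecewise linearity, some $h_j$ is therefore negative immediately after $s$.

Thus $j\in J(s)$, and (F2) gives $0\ne e_j\pi\in X_s$. By induction, $e_j\pi$ lies in $F_{J_{p(s)}}\cdots F_{J_N}\{\pi^\circ\}$, and hence so does $\pi$. Since $p(s)\ge p(t)$, this proves (2).

**Step 2.** Put $Y_w=\{b'\otimes c'\in\mathcal C:b'\in B_w(\lambda)\}$. This set is stable under all $e_i$. The first factor of $e_i^{\max}(b'\otimes c')$ is $e_i^{\max}b'$, so (F1) gives $F_iY_w=Y_{s_i*w}$. Since $Y_e=X_0$,
$$Y_w=F_wF_{J_0}\cdots F_{J_N}\{\pi^\circ\}.$$

For a lower Bruhat ideal $\Theta$, put $B_\Theta=\bigcup_{z\in\Theta}B_z(\nu)$. By the subword property, $\{e,s_i\}\Theta$ is again a lower ideal, and $F_iB_\Theta=B_{\{e,s_i\}\Theta}$. Hence the sets
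$$\Theta_{-1}=[e,w],\qquad\Theta_p=[e,w]\,W_{J_0}\cdots W_{J_p}$$
are lower ideals, and $Y_w=B_{\Theta_N}$. Therefore $b\in B_w(\lambda)$ if and only if $g\in\Theta_N$.

For any lower ideal $\Theta$, we have $z\in\Theta W_J$ if and only if $z^J\in\Theta$. Put $g_0=(\cdots(g^{J_N})\cdots)^{J_0}$. Removing the factors $W_{J_p}$ from the right gives
$$b\in B_w(\lambda)\iff g_0\le w\qquad(w\in W).$$
Thus $K(b)=g_0\lambda$.

If $c^\circ$ is straight, then $J(t)=J_0\cap J_N$ for $0<t<1$. As $g=g^{J_N}$, we get $g_0=g^{J_0}$, which gives (1). This proves (a).

**Step 3.** We have $\lfloor K(b)\rfloor=g_0\le g$, so $K_k(b)\le K_k(b\otimes c)$. If $k$ lies in no $J_p$, then every $W_{J_p}$ fixes $\omega_k$, and equality holds.

Suppose instead that $k\in J_p$ for some $p$. Since $k\notin J_N$, the element $f_k\pi^\circ$ is nonzero and has key $s_k\nu$. By (2), its first factor is $u_\lambda$. For this element the two sides are $\omega_k$ and $s_k\omega_k\neq\omega_k$. This proves (b).

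In (c), the tensor rule gives $\varphi_i(b\otimes c)=0$ for all $i$. So $b\otimes c$ is a lowest weight element and $g=w_0^{J_N}$. ∎

**Example.** In type $C_2$, the word $2\,\bar2\,\bar1$ is not frank. Its shapes are $(1),(1,1),(1)$, and it inserts to $\bar1$. The element $\lfloor(-1,0)\rfloor$ changes the sign of the first coordinate. So (1) gives $K(2\,\bar2)=(-1,1)$, the weight of the right column $\{2,\bar1\}$.

## 4. Pieri rules and branching

For $GL_n$ we use the letters $1,\dots,n$ and also the letters $\bar n,\dots,\bar1$ of the dual vector crystal. A *row for $GL_n$* has only unbarred letters. In every type, $f_i$ with $i<n$ sends $i\mapsto i+1$ and $\overline{i+1}\mapsto\bar i$.

For partitions, write $\gamma\prec\lambda$ if $\lambda/\gamma$ is a horizontal strip, and let $\ell(\lambda)$ be the number of nonzero parts. Let $\lambda\downarrow\gamma$ be the chain that removes the strip one box at a time, first from row 1, then from row 2, and so on. Let $\gamma\uparrow\lambda$ be the reverse chain.

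The *chain* of $b\otimes a_1\cdots a_k$ is the sequence of shapes of $b\otimes a_1\cdots a_t$ for $0\le t\le k$. It is constant on components.

**Lemma 1 (Pieri rules).**

(a) For $GL_m$, the map $(Q',\rho)\mapsto[Q'\otimes\rho]$ is a bijection from $B(\gamma)\times\{\text{rows}\}$ onto $\bigsqcup B(\lambda)$, the union being over $\lambda\succ\gamma$ with $\ell(\lambda)\le m$. The chain of $Q'\otimes\rho$ is $\gamma\uparrow\lambda$.

(b) For $G$, let $\ell(\mu)\le n-1$, and $\ell(\mu)\le n-2$ in type D. If $P^\circ\in B(\mu)$ and $\rho$ is a row, then the chain of $P^\circ\otimes\rho$ has the form $\mu\downarrow\gamma\uparrow\lambda$. The map $(P^\circ,\rho)\mapsto(\gamma,\lambda,[P^\circ\otimes\rho])$ is a bijection onto the triples $(\gamma,\lambda,P)$ with $\mu\succ\gamma\prec\lambda$ and $P\in B(\lambda)$.

*Proof.* In (b), components correspond to rows whose path, started at $\mu$, stays dominant. The letters $\bar1,\dots,\overline{n-1}$ come first and remove an arbitrary horizontal strip.

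The last coordinate is then zero, which excludes $\bar n$ and $0$. In type D the last two coordinates are zero, which also excludes $n$. The remaining letters, in decreasing order, add an arbitrary horizontal strip. Part (a) uses only this last step. ∎

Now let $\Gamma$ be $G$ or $GL_n$. Let $\Gamma'$ be the subsystem on the coordinates $2,\dots,n$. Its simple roots are those not involving $\mathbf e_1$. Primes refer to $\Gamma'$. We allow the systems $B_0,C_0,D_1,GL_0,GL_1$, which have no roots.

Let $\ell(\gamma)\le n-1$. The extremal element $u_{(0,\gamma)}\in B(\gamma)$ is $\Gamma'$-highest. It therefore defines an embedding of $\Gamma'$-crystals
$$\iota:B'(\gamma)\to B(\gamma),\qquad \operatorname{wt}\iota(b)=(0,\operatorname{wt}b).$$
On reading words, $\iota$ is the inclusion of alphabets.

**Lemma 2.**

(a) For $\xi'\in W'\gamma$, we have $\iota(b)\in B_{(0,\xi')}$ if and only if $b\in B'_{\xi'}$. If $\iota(b)\in B_\xi$, then $\xi_1\le0$.

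(b) Let $\gamma\prec\lambda$ and $a=|\lambda/\gamma|$. There is an embedding of $\Gamma'$-crystals $E_{\lambda/\gamma}:B'(\gamma)\to B(\lambda)$ such that $E_{\lambda/\gamma}(b)\otimes\bar1^a$ has chain $\lambda\downarrow\gamma$ and
$$[E_{\lambda/\gamma}(b)\otimes\bar1^a]=\iota(b).$$
In particular, $\operatorname{wt}E_{\lambda/\gamma}(b)=(a,\operatorname{wt}b)$.

(c) For fixed $\lambda$, the images of the maps $E_{\lambda/\gamma}$ are disjoint. Their union contains $B_\xi$ whenever $\xi\in W\lambda$ has $\xi_1\ge0$ and, in type D, $\xi_n=0$. For $GL_n$ the union is $B(\lambda)$.

Thus $E_{\lambda/\gamma}$ is computed by reverse insertion along $\lambda\downarrow\gamma$.

*Proof.* Put $g=s_1\cdots s_{n-1}$, so that $g\gamma=(0,\gamma)$.

(a) The element $g^{-1}$ sends the positive roots of $\Gamma'$ to positive roots. Hence $w*g=wg$ for $w\in W'$. By (F1),
$$\iota(b)\in B_{wg}(\gamma)\iff\iota(e_w^{\max}b)\in B_g(\gamma).$$
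The weights of $B_g(\gamma)$ lie above $g\gamma$ in root order, and those of the image of $\iota$ lie below it. So these two sets meet only in $u_{g\gamma}=\iota(u'_\gamma)$. The condition is therefore $e_w^{\max}b=u'_\gamma$, that is, $b\in B'_w(\gamma)$.

The second claim follows from (F1), because every positive root has nonnegative first coordinate.

(b) Put $d_i=\lambda_i-\gamma_i$. The element $h=u_\lambda\otimes\bar1^{d_1}\cdots\bar n^{d_n}$ is highest of weight $\gamma$ and has chain $\lambda\downarrow\gamma$. The element $h'=f_1^{\max}\cdots f_{n-1}^{\max}h$ satisfies $[h']=u_{(0,\gamma)}$.

While these operators act, the second factor remains a weakly decreasing barred word. For such a word, $\varphi_i$ counts the letters $\overline{i+1}$. After $f_i^{\max}$, the value $\varphi_i$ of the tensor product is zero, so that of the second factor is zero too. The later operators do not create $\overline{i+1}$. Hence $h'=b_\gamma\otimes\bar1^a$ for some $b_\gamma\in B(\lambda)$.

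The letter $\bar1$ is a trivial $\Gamma'$-crystal. So $b_\gamma$ is $\Gamma'$-highest of weight $(a,\gamma)$, and the embedding $u'_\gamma\mapsto b_\gamma$ has the required properties.

(c) Distinct $\gamma$ give distinct $\Gamma'$-components. By construction, each $b_\gamma$ lies in the $GL_n$-component of $u_\lambda$. By the multiplicity-free branching from $GL_n$ to $GL_1\times GL_{n-1}$, the $b_\gamma$ are all the $GL_{n-1}$-highest elements of that component.

Write $\xi=w\xi^+$, with $w\in W'$ and $\xi^+$ dominant for $\Gamma'$. The hypotheses make all coordinates of $\xi^+$ nonnegative. Hence $\xi^+\in S_n\lambda$, and $B_{\xi^+}$ lies in the $GL_n$-component of $u_\lambda$.

We have $B_\xi\subseteq F_wB_{\xi^+}$, and $B_{\xi^+}$ is stable under raising operators. So the $\Gamma'$-highest element above any element of $B_\xi$ lies in $B_{\xi^+}$. It is therefore some $b_\gamma$. ∎

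## 5. Reciprocity of keys

We first check that $\operatorname{park}(S)$ is independent of the order of arrival. Consider two consecutive cars. If their best free letters differ, or one of them has none, they do not interact. If their best free letters agree, then in either order they take that letter and the next free letter below it, if there is one.

It follows that $\operatorname{park}(S)$ increases with $S$ and contains $\sigma_i$ for each $i\in S$. A car leaves only if the letter $1$ is occupied.

Fix an isotropic flag $\sigma$. Suppose $v=\tau\lambda$ parks, where $\lambda$ is a partition and $\tau\in S_m$. Let the cars $\tau(1),\tau(2),\dots$ arrive in that order and take the letters $q_1,q_2,\dots$. Then
$$\sigma(\tau\lambda)=\sum_{j\le\ell(\lambda)}\lambda_j\operatorname{wt}q_j. \tag{3}$$
By isotropy, this weight lies in $W\lambda$. In type D its last coordinate is zero.

If $\sigma_1=\bar1$, the letter $1$ is never occupied. Therefore:
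$$\text{if }\sigma_1=\bar1,\text{ then every }v\text{ parks and }m\le n\quad(m\le n-1\text{ in type D}). \tag{4}$$

Let $P$ be an element of a $G$-crystal and $Q$ an element of a $GL_m$-crystal, both of the same partition shape. Write
$$P\preceq_\sigma Q\iff K(Q)\text{ parks and }K(P)\le\sigma(K(Q)).$$
The next proposition says that this relation is preserved when we insert into $P$ and reverse-insert from $Q$ along the same chain.

**Proposition 3.** Let $\lambda^0,\dots,\lambda^L$ be partitions, consecutive ones differing by one box. Let $P_t$ and $Q_t$ have shape $\lambda^t$, with
$$P_{t+1}=P_t\otimes a_t,\qquad Q_t=Q_{t+1}\otimes c_t.$$
Here $a_t$ is a letter for $G$, and $c_t$ is a barred or unbarred letter for $GL_m$. Assume that

1. $K(Q_0)$ parks;
2. whenever $\ell(\lambda^{t+1})>\ell(\lambda^t)$, we have $\sigma_1=\bar1$ and $K(Q_t)_1=0$.

Then $P_0\preceq_\sigma Q_0$ if and only if $P_L\preceq_\sigma Q_L$.

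*Proof.* It suffices to treat $L=1$ and to show also that $K(Q_1)$ parks. Put $\lambda=\lambda^0$, $\mu=\lambda^1$, $p=\ell(\lambda)$ and $v=K(Q_0)$. Put
$$\tau=\lfloor v\rfloor\in S_m,\qquad w=\lceil\sigma(v)\rceil\in W.$$

In both tensor products, the last letter of the highest element has nonzero weight, so its path is straight. By (1),
$$K(Q_1)=\tau\mu,\qquad K(P_0)=\lfloor K(P_1)\rfloor\lambda .$$
If $\ell(\mu)\le p$, then $\operatorname{supp}(\tau\mu)\subseteq\operatorname{supp}v$, so $\tau\mu$ parks. Otherwise it parks by (4). Moreover,
$$K(P_0)\le\sigma(v)\iff\lfloor K(P_1)\rfloor\le w\iff K(P_1)\le w\mu .$$
It remains to prove $w\mu=\sigma(\tau\mu)$. Write $w\mathbf e_j=\operatorname{wt}b_j$ with $b_j\in\mathcal A$. By (3), it is enough to show $b_j=q_j$ for $j\le\ell(\mu)$.

*The case $j\le p$.* Since $w\lambda=\sigma(\tau\lambda)$, the sets $\{b_j:\lambda_j=d\}$ and $\{q_j:\lambda_j=d\}$ agree for each $d>0$. Suppose $\lambda_j=\lambda_{j+1}>0$.

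Maximality of $w$ gives $w\alpha_j<0$, that is, $b_j>b_{j+1}$. Minimality of $\tau$ gives $\tau(j)<\tau(j+1)$, so $\sigma_{\tau(j)}\ge\sigma_{\tau(j+1)}$. The letter $q_{j+1}$ was therefore available to car $\tau(j)$, and $q_j>q_{j+1}$. Both sequences decrease on each block of equal parts, so they coincide.

*The case $j=p+1=\ell(\mu)$.* Here $v_1=0$, so minimality of $\tau$ gives $\tau(p+1)=1$. Since $\sigma_1=\bar1$ and $p<n$, we have $q_{p+1}=\bar k$, where $\bar1,\dots,\overline{k-1}$ are already occupied. By isotropy, the letter $k$ is not occupied. Hence $k$ is the least of the absolute values $|b_{p+1}|,\dots,|b_n|$.

By maximality, $w$ sends every positive root in the span of $\mathbf e_{p+1},\dots,\mathbf e_n$ to a negative root. If $|b_l|=k$ for some $l>p+1$, then one of the roots $w(\mathbf e_{p+1}\pm\mathbf e_l)$ is positive. So $|b_{p+1}|=k$.

If $b_{p+1}=k$, then $w$ sends the root $\mathbf e_{p+1}$ (type B), $2\mathbf e_{p+1}$ (type C) or $\mathbf e_{p+1}-\mathbf e_n$ (type D) to a positive root. In type D we use $p+1\le m<n$, from (4). Therefore $b_{p+1}=\bar k=q_{p+1}$. ∎

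## 6. The bijection

Let $\mathcal T_\sigma$ be the set of pairs of tableaux $(P,Q)$ with $P\preceq_\sigma Q$. By (F1), this is the disjoint union in Theorem B. We construct the bijection $\mathcal M_\sigma\to\mathcal T_\sigma\times\mathbb N^{\Delta_\sigma}$ by induction on $m+n$.

If $m=0$, both sides have one element. This includes $B_0$, $C_0$ and $D_1$, where every isotropic flag is empty. Assume $m\ge1$.

### Case 1: $\sigma_1=\bar1$. Insert the first row into $P$.

The flag $\sigma^\circ=(\sigma_2,\dots,\sigma_m)$ is isotropic. We keep the labels $2,\dots,m$ for its cars and for the entries of its recording tableaux. No $\sigma_j$ equals $1$, so
$$\Delta_\sigma=\Delta_{\sigma^\circ}\sqcup\{(1,j):2\le j\le m\}.$$

Let $(M_2,\dots,M_m)\mapsto(P^\circ,Q^\circ,Z^\circ)$, and let $\mu$ be the common shape. Since $\ell(\mu)\le m-1$, Lemma 1(b) applies by (4). Proceed as follows.

1. Put $P=[P^\circ\otimes M_1]$, and let $\mu\downarrow\gamma\uparrow\lambda$ be the chain.
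2. By Lemma 1(a) on the letters $2,\dots,m$, write uniquely $Q^\circ=[Q'\otimes z]$, where $Q'$ has shape $\gamma$ and $z$ is a row.
3. Put $Q=E_{\lambda/\gamma}(Q')$, using Lemma 2 for $GL_m$.
4. Extend $Z^\circ$ by letting $Z_{1j}$ be the number of letters $j$ in $z$.

First ignore the key conditions. Then $(P^\circ,Q^\circ,M_1)\mapsto(P,Q,z)$ is a bijection between all such triples in which the two tableaux have equal shape. Indeed, $Q$ determines $(\gamma,Q')$ by Lemma 2(c). Then $(Q',z)$ determines $Q^\circ$ and $\mu$. Finally, $(\mu,\gamma,\lambda,P)$ determines $(P^\circ,M_1)$ by Lemma 1(b).

Now compare the key conditions. The element $Q\otimes\bar1^{|\lambda/\gamma|}\otimes z$ inserts to $Q^\circ$. Its chain is $\lambda\downarrow\gamma\uparrow\mu$, the reverse of the chain of $P^\circ\otimes M_1$.

Along $\mu\downarrow\gamma\uparrow\lambda$, the number of parts can increase only at the first step after $\gamma$, because the lowest row is filled first. At the shape $\gamma$, the $GL_m$-element inserts to $Q'$, and $K(Q')_1=0$ by (F3). Every vector parks, by (4). So Proposition 3 and (F3) give
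$$P\preceq_\sigma Q\iff P^\circ\preceq_\sigma Q^\circ\iff P^\circ\preceq_{\sigma^\circ}Q^\circ .$$
This proves bijectivity. The weight formulas follow from
$$\operatorname{wt}P=\operatorname{wt}P^\circ+\operatorname{wt}M_1,\qquad |M_1|=|z|+|\lambda/\gamma|,\qquad \operatorname{wt}Q=(|\lambda/\gamma|,\ \operatorname{wt}Q^\circ-\operatorname{wt}z).$$

### Case 2: $\sigma_1\ne\bar1$. Insert the positions of the letter 1 into $Q$.

Let $m'$ be the number of $i$ with $\sigma_i\neq1$. Regard $\sigma'=(\sigma_1,\dots,\sigma_{m'})$ as a flag for $G'$, on the letters $2,\dots,\bar2$. Its occupied set is $\operatorname{park}([m])\setminus\{1\}$, so it is isotropic. Also $\Delta_{\sigma'}=\Delta_\sigma$.

Deleting all letters $1$ identifies $M\in\mathcal M_\sigma$ with a pair $(M',\rho)$. Here $M'\in\mathcal M_{\sigma'}$, and $\rho$ is the row for $GL_m$ that contains $i$ as often as $M_i$ contains $1$. Every such pair occurs once.

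Let $M'\mapsto(P',Q',Z)$, with common shape $\gamma$. Keep $Z$, and put
$$Q=[Q'\otimes\rho],\qquad\lambda=\operatorname{sh}Q,\qquad P=E_{\lambda/\gamma}(P'). \tag{5}$$
Then $\operatorname{wt}P=(|\rho|,\operatorname{wt}P')$ and $\operatorname{wt}Q=\operatorname{wt}Q'+\operatorname{wt}\rho$, which gives the weight formulas. It remains to show that (5) is a bijection $\mathcal T_{\sigma'}\times\{\text{rows for }GL_m\}\to\mathcal T_\sigma$.

We first claim that, for any $P'\in B'(\gamma)$ and any $GL_m$-tableau $Q'$ of shape $\gamma$,
$$\iota(P')\preceq_\sigma Q'\iff Q'\text{ has entries}\le m'\text{ and }P'\preceq_{\sigma'}Q'. \tag{6}$$

Put $v=K(Q')$. The letter $\bar1$ is never occupied, so $\sigma(v)_1\ge0$ whenever $v$ parks. By Lemma 2(a), the left side of (6) forces $\sigma(v)_1=0$. That is, the cars of $\operatorname{supp}v$ all park without using the letter $1$.

This happens exactly when $\operatorname{supp}v\subseteq[m']$ and $v$ parks for $\sigma'$. In that case $\sigma(v)=(0,\sigma'(v))$. Now (6) follows from (F3) and Lemma 2(a).

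*The image of (5) lies in $\mathcal T_\sigma$.* By repeated use of (1), $\operatorname{supp}K(Q)$ contains $\operatorname{supp}K(Q')$. It has at most one more element, since $\ell(\lambda)\le\ell(\gamma)+1$. The cars of $\operatorname{supp}K(Q')$ leave the letter $1$ free, so $K(Q)$ parks.

The chain of $P\otimes\bar1^{|\rho|}$ is $\lambda\downarrow\gamma$, the reverse of the chain of $Q'\otimes\rho$. The number of parts never increases along it. Proposition 3 gives
$$P\preceq_\sigma Q\iff\iota(P')\preceq_\sigma Q', \tag{7}$$
and the right side holds by (6).

*Every $(P,Q)\in\mathcal T_\sigma$ has a unique preimage.* The weight $\xi=\sigma(K(Q))$ has $\xi_1\ge0$, and $\xi_n=0$ in type D. By Lemma 2(c), $P=E_{\lambda/\gamma}(P')$ for a unique pair $(\gamma,P')$. By Lemma 1(a), $Q=[Q'\otimes\rho]$ for a unique $Q'$ of shape $\gamma$ and a unique row $\rho$.

Since $K(Q)$ parks, (7) applies again. Then (6) gives $(P',Q')\in\mathcal T_{\sigma'}$. This completes the proof of Theorem B. ∎

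**Proof of Corollary C.** The flag is strictly decreasing and isotropic, $K(Q_v)=v$, and $\sigma(v)=\xi$. Take the fibre of Theorem B over $(Q,Z)=(Q_v,0)$. ∎

**Proof of Corollary D.** The generating function of rows with letters $\le\sigma_i$ is
$$\prod_{a\in\mathcal A,\ a\le\sigma_i}(1-x_iy^{\operatorname{wt}a})^{-1},$$
multiplied by $\theta(x_i)$ if $\sigma_i$ is barred. The factor $1+x_i$ accounts for the letter $0$. The factor $1-x_i^2$ excludes rows containing both $n$ and $\bar n$. The set $\mathbb N^{\Delta_\sigma}$ contributes $\prod_{\Delta_\sigma}(1-x_ix_j)^{-1}$. Now take generating functions in Theorem B. ∎

**Example.** Ordinary symplectic insertion does not give Theorem B. In type $C_3$, take $\sigma=(\bar2,\bar3)$, $M_1=\bar2$ and $M_2=2$. The word $M_2M_1$ inserts to the column $(2,\bar2)$. Its key $(-1,1,0)$ is not below $\sigma(1,1)=(0,-1,-1)$.

Our algorithm first passes to the letters $2,3,\bar3,\bar2$, where $2\otimes\bar2$ has shape $\emptyset$. It returns $P=Q=\emptyset$ and $Z_{12}=1$.

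**Example.** In type $C_2$ with $\sigma=(\bar1,2)$, the coefficient of $x_1x_2$ in Corollary D is
$$(y_1+y_2+y_2^{-1}+y_1^{-1})(y_1+y_2)-1=\kappa_{(-1,1)}+\kappa_{(0,2)}.$$
Indeed, $\kappa_{(-1,1)}=y_1y_2+y_1y_2^{-1}+1+y_1^{-1}y_2$ and $\kappa_{(0,2)}=y_1^2+y_1y_2+y_2^2$.

## References

- [AE] O. Azenhas, A. Emami, *An analogue of the Robinson–Schensted–Knuth correspondence and non-symmetric Cauchy kernels for truncated staircases*, arXiv:1310.0341.
- [AGHT] O. Azenhas, N. González, D. Huang, J. Torres, *Keys and evacuation via virtualization*, arXiv:2409.12666.
- [AGL] O. Azenhas, T. Gobet, C. Lecouvey, *Non symmetric Cauchy kernel, crystals and last passage percolation*, arXiv:2212.06587.
- [BS] V. Buciumas, T. Scrimshaw, *Quasi-solvable lattice models for Sp(2n) and SO(2n+1) Demazure atoms and characters*, arXiv:2101.08907.
- [CK] S.-I. Choi, J.-H. Kwon, *Lakshmibai–Seshadri paths and non-symmetric Cauchy identity*, arXiv:1611.10089.
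- [FKM] E. Feigin, A. Khoroshkin, I. Makedonskyi, *Cauchy identities for staircase matrices*, arXiv:2411.03117.
- [FL] A. M. Fu, A. Lascoux, *Non-symmetric Cauchy kernels for the classical groups*, J. Combin. Theory Ser. A 116 (2009), 903–917.
- [Fu] N. Fujita, *Schubert calculus from polyhedral parametrizations of Demazure crystals*, Adv. Math. 397 (2022).
- [JL] N. Jacon, C. Lecouvey, *Keys and Demazure crystals for Kac–Moody algebras*, arXiv:1909.09520.
- [Jo] A. Joseph, *A decomposition theorem for Demazure crystals*, J. Algebra 265 (2003).
- [Ka] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).
- [KN] M. Kashiwara, T. Nakashima, *Crystal graphs for representations of the q-analogue of classical Lie algebras*, J. Algebra 165 (1994).
- [Ko] T. Kouno, *Decomposition of tensor products of Demazure crystals*, arXiv:1805.00351.
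- [La] A. Lascoux, *Double crystal graphs*, in Studies in Memory of Issai Schur, Birkhäuser, 2003.
- [Le] C. Lecouvey, *Schensted-type correspondence, plactic monoid, and jeu de taquin for type Cₙ*, J. Algebra 247 (2002); *Schensted-type correspondences and plactic monoids for types Bₙ and Dₙ*, J. Algebraic Combin. 18 (2003).
- [Li1] P. Littelmann, *A Littlewood–Richardson rule for symmetrizable Kac–Moody algebras*, Invent. Math. 116 (1994).
- [Li2] P. Littelmann, *Paths and root operators in representation theory*, Ann. of Math. 142 (1995).
- [LLM] V. Lakshmibai, P. Littelmann, P. Magyar, *Standard monomial theory for Bott–Samelson varieties*, Compositio Math. 130 (2002).
- [LS] A. Lascoux, M.-P. Schützenberger, *Keys & standard bases*, in Invariant Theory and Tableaux, Springer, 1990.
- [P] L. Pena, *Cauchy identities for skew Ferrers shapes via RSK and keys*, arXiv:2609.15852.
- [S1] J. M. Santos, *Symplectic keys and Demazure atoms in type C*, Sém. Lothar. Combin. 84B (2020), Art. 49; full version, Electron. J. Combin. 28(2) (2021), P2.29.
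- [S2] J. M. Santos, *Symplectic right keys – Type C Willis' direct way*, arXiv:2104.15000.
- [Se] D. Setia, *Tensor decomposition of Demazure crystals for symmetrizable Kac–Moody Lie algebras*, arXiv:2601.18484.
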